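\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\DeclareMathOperator{\rad}{rad}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{abc}{The $abc$ inequality}

\theoremstyle{definition}
\newtheorem*{remarks-nonum}{Remarks}

\begin{document}

\title[A rule of signs for Thue equations]{A rule of signs for Thue equations and sharp bounds on the number of solutions for sparse forms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $F$ be an integral binary form of degree $n>s(s+2)$ with $s+1$ non-zero terms,
divisible by neither variable. We show that, with finitely many exceptions for
each $s$, the equation $|F(x,y)|=1$ obeys Descartes' rule: it has no more positive
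solutions than $F$ has sign changes. It therefore has at most $4s$ solutions with
$xy \neq 0$, which is best possible. For trinomials of degree at least $6$, again with
finitely many exceptions, we obtain the sharp bounds of $12$ solutions in even degree
and $10$ in odd degree. These results use the recently proved $abc$ inequality.
Without it, we use Pad\'{e} approximation to obtain twice these bounds
for all irreducible forms of large degree.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

For a binary form $F \in \bbZ[X,Y]$ of degree $n$, let $N_{F}$ be the number of
$(x,y) \in \bbZ^{2}$ with
\begin{equation}
\label{eq:thue}
|F(x,y)|=1.
\end{equation}
We count $(x,y)$ and $(-x,-y)$ separately. When $F$ is irreducible and $n \geq 3$,
Thue \cite{Thue} proved that $N_{F}$ is finite, and Bombieri and Schmidt \cite{BS}
proved that $N_{F}=O(n)$.

A question going back to Siegel \cite{Sie1} asks for bounds that depend only on the
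number, $s+1$, of non-zero terms of $F$. After work of Schmidt \cite{Sch}, Mueller
and Schmidt \cite{MS2} obtained $N_{F}=O\left( s^{2} \right)$ and conjectured that
$s^{2}$ can be replaced by $s$. Progress on this was made in \cite{SS,AB,Beng}.
In particular, Bengoechea \cite{Beng} has a linear bound for forms of large
discriminant. These works do not identify the best constant. The recent
bounds of Chudnovsky \cite{Chu1}, based on the $abc$ inequality in number
fields, have small constants but grow with $n$.

The sharp answer is known for binomials. Siegel \cite{Sie2} showed that
$\left| ax^{n}-by^{n} \right| \leq h$ has at most one coprime positive solution
when $|ab|$ is large, and Bennett \cite{Ben} removed the condition on $|ab|$ for $h=1$.

Already for trinomials, the known bounds are well above the known examples. Following
Mueller and Schmidt \cite{MS1}, Thomas \cite{Tho} gave explicit bounds, which were
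improved by Knapp \cite{Kna}. For irreducible trinomials, Knapp's bounds decrease
from $128$ at $n=6$ to $40$ for even $n \geq 219$ and $32$ for odd $n \geq 219$.
Certain forms with four terms are treated in \cite{GW}.

In this paper we find the sharp bound for trinomials in each degree $n \geq 6$, and
the optimal coefficient of $s$ when $n>s(s+2)$, up to finitely many exceptional
forms. Both come from an analogue for Thue equations of Descartes' rule of signs.

\subsection{Results}
\label{subsect:results}

Throughout, $s \geq 1$ and
\begin{equation}
\label{eq:F}
F(X,Y)=\sum_{i=0}^{s} a_{i}X^{n_{i}}Y^{n-n_{i}},
\qquad 0=n_{0}<n_{1}<\cdots<n_{s}=n,
\end{equation}
where the $a_{i}$ are non-zero integers. We assume irreducibility only where it is
stated. Put
\[
H=\sum_{i=0}^{s} \left| a_{i} \right|
\qquad \text{and} \qquad
g=\max_{0 \leq i<s} \left( n_{i+1}-n_{i} \right),
\]
so that $g \geq n/s$. Let $V$ be the number of sign changes in $a_{0},\ldots,a_{s}$,
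and let $V^{-}$ be the corresponding number for $F(-X,Y)$. By a \emph{positive
solution} we always mean a pair of coprime positive integers.

We use the following as an external theorem. Here $\rad(m)$ is the product of
the primes dividing $m$.

\begin{abc}
For each $\varepsilon>0$ there is $K_{\varepsilon} \geq 1$ such that
$c \leq K_{\varepsilon} \rad(abc)^{1+\varepsilon}$ whenever $a$, $b$ and $c$
are coprime positive integers with $a+b=c$.
\end{abc}

It was proved in December 2026, in the Lean developments \cite{OAI} and \cite{Alp}.
See \cite[Section~1.3]{Chu2} for the formal statements and their verification.

\begin{theorem}
\label{thm:rule}
Fix $s$, and consider the forms \eqref{eq:F} with $g \geq V+3$.

\noindent
{\rm (a)} There is a constant $C$, depending only on $s$, such that if $h \geq 1$
and $H>Ch^{8s+4}$, then
\begin{equation}
\label{eq:ineq}
0<|F(x,y)| \leq h
\end{equation}
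has at most $V$ positive solutions.

\noindent
{\rm (b)} For all but finitely many of these forms, \eqref{eq:thue} has at most
$V$ positive solutions.
\end{theorem}

\begin{corollary}
\label{cor:count}
Fix $s$. For all but finitely many forms \eqref{eq:F} with $n>s(s+2)$,
equation~\eqref{eq:thue} has at most $4s$ solutions with $xy \neq 0$. Moreover,
$N_{F} \leq 4s+4$ if $n$ is even and $N_{F} \leq 4s+2$ if $n$ is odd.
\end{corollary}

For trinomials, this covers $n \geq 9$. An additional argument gives the whole
range of degrees in \cite{Kna}.

\begin{theorem}
\label{thm:tri}
For all but finitely many forms \eqref{eq:F} with $s=2$ and $n \geq 6$, we have
$N_{F} \leq 12$ if $n$ is even and $N_{F} \leq 10$ if $n$ is odd.
For each $n \geq 6$, equality holds for infinitely many irreducible forms.
\end{theorem}

\begin{remarks-nonum}
(1) In each statement, the exceptions are finite in number over all degrees together.
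As \cite{Alp} gives explicit values of $K_{\varepsilon}$, their degrees and heights
are effectively bounded. We do not determine the exceptions.

(2) For each even $n>s(s+2)$, infinitely many irreducible forms have $4s$ solutions with
$xy \neq 0$, and two more with $y=0$ (Subsection~\ref{subsect:eg-general}). For
$s \geq 3$, we do not know whether all four solutions with $xy=0$ can accompany $4s$ others.

(3) Some condition on $g$ is needed in Theorem~\ref{thm:rule}; see
Subsection~\ref{subsect:eg-dense}.
\end{remarks-nonum}

Our last theorem does not use the $abc$ inequality and has no exceptional forms.

\begin{theorem}
\label{thm:noabc}
For each $s$, there is an effectively computable $n^{*}(s)$ with the following
property. If the form \eqref{eq:F} is irreducible and $n \geq n^{*}(s)$, then
\eqref{eq:thue} has at most $2V$ positive solutions other than $(1,1)$.
Hence $N_{F} \leq 8s+8$ if $n$ is even and $N_{F} \leq 8s+4$ if $n$ is odd.
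\end{theorem}

For trinomials of large degree, this already replaces Knapp's $40$ and $32$ by $24$ and $20$.

The paper is arranged as follows. Section~\ref{sect:lemmas} begins with a version of
Descartes' rule for approximate zeros. It gives a gap principle: among any $V+1$ positive solutions,
two must be very close together. We then show that the $abc$ inequality keeps solutions apart.
In Section~\ref{sect:prop}, we use Pad\'{e} approximation to prove
Proposition~\ref{prop:pade}, which takes the place of the $abc$ inequality in the
proof of Theorem~\ref{thm:noabc}. The results above are deduced in
Section~\ref{sect:proofs}, and Section~\ref{sect:egs} contains the examples.

\section{Lemmas about positive solutions}
\label{sect:lemmas}

Put $f(X)=F(X,1)$. For any real polynomial $p$, let $p^{*}$ be obtained by
replacing each coefficient by its absolute value. For a pair $P=\left( x_{P},y_{P} \right)$
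of coprime positive integers, write
\[
\rho_{P}=x_{P}/y_{P}, \qquad
|P|=\max \left( x_{P},y_{P} \right), \qquad
T(P)=y_{P}^{n}f^{*} \left( \rho_{P} \right).
\]
Thus $T(P)$ is the sum of the absolute values of the terms of $F(P)$, and
\begin{equation}
\label{eq:T}
\max \left( H,|P|^{n} \right) \leq T(P) \leq H|P|^{n}.
\end{equation}
We measure the closeness of two distinct such pairs by
\[
\kappa(P,Q)=\frac{\rho_{P}+\rho_{Q}}{\left| \rho_{P}-\rho_{Q} \right|}
=\frac{x_{P}y_{Q}+x_{Q}y_{P}}{\left| x_{P}y_{Q}-x_{Q}y_{P} \right|}.
\]
We have $\kappa(P,Q) \leq 2|P||Q|$, and
\begin{equation}
\label{eq:close}
\kappa(P,Q) \geq 3 \quad \Longrightarrow \quad
\frac{1}{2} \leq \frac{\rho_{Q}}{\rho_{P}} \leq 2
\ \text{ and } \ \kappa(P,Q) \leq 3x_{P}y_{Q}.
\end{equation}
Interchanging $X$ and $Y$ preserves $H$, $g$, $V$, $T$ and $\kappa$.

The first lemma has no dependence on the degree, which is what makes our results uniform in $n$.

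\begin{lemma}
\label{lem:descartes}
Let $p$ be a non-zero real polynomial whose coefficients have $v$ sign changes,
and let $\rho_{0},\ldots,\rho_{v}$ be distinct positive numbers. Then
\[
\sum_{j=0}^{v} \frac{\left| p \left( \rho_{j} \right) \right|}{p^{*} \left( \rho_{j} \right)}
\prod_{l \neq j} \frac{\rho_{j}+\rho_{l}}{\left| \rho_{j}-\rho_{l} \right|} \geq 2^{-v}.
\]
\end{lemma}

\begin{proof}
The case $v=0$ is clear, so let $v \geq 1$. We use the following classical fact
\cite[I.3 and I.5]{Mac}. For distinct non-negative integers $\mu_{l}$, the determinant
$\det \left( z_{j}^{\mu_{l}} \right)$ is, up to sign, the Vandermonde determinant
of the $z_{j}$ times a Schur polynomial, which is non-zero and has non-negative coefficients.

Write $p=\sum c_{i}X^{m_{i}}$, with all $c_{i} \neq 0$ and the $m_{i}$ increasing,
and put $z_{j}=\sqrt{\rho_{j}}$. Let $\mu_{1},\ldots,\mu_{v}$ be the numbers
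$2m_{i}-1$ for which $c_{i-1}c_{i}<0$. For real $\mu$, define
\[
\Omega(\mu)=\det \begin{pmatrix}
z_{0}^{\mu} & \cdots & z_{v}^{\mu} \\
z_{0}^{\mu_{1}} & \cdots & z_{v}^{\mu_{1}} \\
\vdots & & \vdots \\
z_{0}^{\mu_{v}} & \cdots & z_{v}^{\mu_{v}}
\end{pmatrix}
=\sum_{j=0}^{v} w_{j}z_{j}^{\mu}.
\]
The cofactors $w_{j}$ are non-zero. By Rolle's theorem, $\Omega$ has at most $v$
real zeros, counted with multiplicity. So it has simple zeros at $\mu_{1},\ldots,\mu_{v}$
and no others. Hence the numbers $c_{i}\Omega \left( 2m_{i} \right)$ are non-zero
and all have the same sign.

We claim that for each even integer $\mu \geq 0$,
\begin{equation}
\label{eq:cofactor}
\left| w_{j} \right| z_{j}^{\mu} \leq \Pi_{j}|\Omega(\mu)|,
\qquad \text{where } \ \Pi_{j}=\prod_{l \neq j} \frac{z_{j}+z_{l}}{\left| z_{j}-z_{l} \right|}.
\end{equation}
By symmetry, take $j=0$, and regard the $z_{l}$ as indeterminates. Let $\Delta$ be
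the Vandermonde determinant of $z_{1},\ldots,z_{v}$. There are Schur polynomials
$S$ and $S_{0}$ with
\[
\Omega(\mu)/\Delta=\pm S\prod_{l=1}^{v} \left( z_{0}-z_{l} \right)
\qquad \text{and} \qquad w_{0}/\Delta=\pm S_{0}.
\]
Since $\mu$ is not one of the $\mu_{l}$, expansion along the first column shows that
the coefficient of $z_{0}^{\mu}$ in $\Omega(\mu)/\Delta$ is $\pm S_{0}$. The
coefficients of $S\prod \left( z_{0}-z_{l} \right)$ are bounded in absolute value by
those of $S\prod \left( z_{0}+z_{l} \right)$. So
$z_{0}^{\mu}S_{0} \leq S\prod \left( z_{0}+z_{l} \right)$ for positive values of
the variables. Multiplying by $|\Delta|$ gives \eqref{eq:cofactor}.

Put $\eta_{j}=\left| p \left( \rho_{j} \right) \right|/p^{*} \left( \rho_{j} \right)$. Then
\begin{align*}
\sum_{i} \left| c_{i}\Omega \left( 2m_{i} \right) \right|
=\Bigl| \sum_{j} w_{j}p \left( \rho_{j} \right) \Bigr|
&\leq \sum_{j} \eta_{j} \sum_{i} \left| c_{i}w_{j} \right| z_{j}^{2m_{i}} \\
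&\leq \Bigl( \sum_{j} \eta_{j}\Pi_{j} \Bigr) \sum_{i} \left| c_{i}\Omega \left( 2m_{i} \right) \right|.
\end{align*}
Thus $\sum \eta_{j}\Pi_{j} \geq 1$. The lemma follows since
$\left( z_{j}+z_{l} \right)^{2} \leq 2 \left( \rho_{j}+\rho_{l} \right)$.
\end{proof}

\begin{lemma}[Gap principle]
\label{lem:gap}
Any set of $V+1$ positive solutions of \eqref{eq:ineq} has a member $P$ such that
\[
T(P) \leq 4^{V}h \prod_{Q} \kappa(P,Q),
\]
where $Q$ runs over the other $V$ members.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:descartes} to $f$ and take the largest of the $V+1 \leq 2^{V}$
terms, noting that
$\left| f \left( \rho_{P} \right) \right|/f^{*} \left( \rho_{P} \right) \leq h/T(P)$.
\end{proof}

We now split $F$ at its largest gap. Fix an index $t$ with $n_{t+1}-n_{t}=g$ and
write $F=L+U$, where $L$ is the sum of the terms in \eqref{eq:F} with $i \leq t$.
Then $Y^{n-n_{t}}$ divides $L$ and $X^{n_{t+1}}$ divides $U$, and both of these
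exponents are at least $g$. The next lemma is our only direct use of the $abc$ inequality.

\begin{lemma}
\label{lem:abc}
Let $0<\varepsilon<1$, and let $Q=(x,y)$ be a positive solution of \eqref{eq:ineq}
with $L(Q)U(Q) \neq 0$. Then
\[
x^{n_{t+1}-1}y^{n-n_{t}-1} \leq K_{\varepsilon}h^{2}\,|L(Q)|\,T(Q)^{\varepsilon}.
\]
\end{lemma}

\begin{proof}
Write $L$, $U$ and $F$ for the values at $Q$. Divide $L+U=F$ by $\gcd(L,U)$, which
is at most $h$. Since $1/(1+\varepsilon)>1-\varepsilon$, the $abc$ inequality gives
\[
\frac{|U|}{hT(Q)^{\varepsilon}} \leq \left( \frac{|U|}{\gcd(L,U)} \right)^{1-\varepsilon}
\leq K_{\varepsilon} \rad(FLU)
\leq K_{\varepsilon}h \cdot \frac{y|L|}{y^{n-n_{t}}} \cdot \frac{x|U|}{x^{n_{t+1}}}.
\qedhere
\]
\end{proof}

\begin{lemma}
\label{lem:apart}
Let $g \geq 3$ and $\delta>0$, and let $P$ and $Q$ be distinct positive solutions
of \eqref{eq:ineq}. The following hold with constants $C_{1}$ and $C_{2}$ depending
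only on $s$ and $\delta$.

\noindent
{\rm (a)} If $x_{P} \geq y_{P}$ and $1/2 \leq \rho_{Q}/\rho_{P} \leq 2$, then
\[
x_{P}^{g-1}y_{P}^{n-g+1}y_{Q}^{g-2} \leq C_{1}^{g}h^{3}T(P)^{1+\delta}.
\]

\noindent
{\rm (b)} In all cases,
\[
\kappa(P,Q) \leq C_{2} \left( \frac{h^{3}T(P)^{1+\delta}}{|P|} \right)^{1/(g-2)}.
\]
\end{lemma}

\begin{proof}
(a) Let $Z=\rho_{P}^{g-1}y_{P}^{n}y_{Q}^{g-2}$ be the quantity to be bounded. The
hypotheses give
\begin{equation}
\label{eq:compare}
x_{Q} \geq \rho_{P}y_{Q}/2 \geq y_{Q}/2
\qquad \text{and} \qquad
T(Q) \leq \left( 2y_{Q}/y_{P} \right)^{n}T(P).
\end{equation}

(i) Suppose that $L(Q)U(Q)=0$.

Then $x_{Q}^{g}$ or $y_{Q}^{g}$ divides $F(Q)$, so $y_{Q}^{g} \leq 2^{g}h$. Hence
$Z \leq x_{P}^{n}y_{Q}^{g} \leq 2^{g}hT(P)$.

(ii) Suppose that $L(Q)U(Q) \neq 0$.

From Lemma~\ref{lem:abc}, $|L(Q)| \leq T(Q)$ and \eqref{eq:compare}, we have
\[
2^{-n}\rho_{P}^{g-1}y_{Q}^{n+g-2}
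\leq K_{\varepsilon}h^{2} \left( 2y_{Q}/y_{P} \right)^{n}T(P)
\left( 2^{n}y_{Q}^{n}T(P) \right)^{\varepsilon}.
\]
So $Z \leq 8^{n}K_{\varepsilon}h^{2}T(P)^{1+\varepsilon}y_{Q}^{\varepsilon n}$.
Since $n \leq sg \leq 3s(g-2)$, we have $y_{Q}^{n} \leq Z^{3s}$, and therefore
\[
Z^{1-3s\varepsilon} \leq 8^{sg}K_{\varepsilon}h^{2}T(P)^{1+\varepsilon}.
\]
Part~(a) follows on taking $\varepsilon$ small in terms of $s$ and $\delta$.

(b) As $T(P) \geq |P|$, we may assume that $\kappa(P,Q) \geq 3$. By symmetry, we may
also assume that $x_{P} \geq y_{P}$. By \eqref{eq:close}, part~(a) applies and
$|P|\kappa(P,Q)^{g-2} \leq 3^{g}Z$. Now use $g/(g-2) \leq 3$.
\end{proof}

The last lemma of this section is needed only for Theorem~\ref{thm:noabc}. It is
Thue's original argument, used as in Davenport \cite{Dav} to bound all but one of the
approximations to a root. We give the proof because we need a threshold whose exponent
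does not depend on $n$.

We use the following form of Siegel's lemma, due to Bombieri and Vaaler
\cite[Theorem~2.9.19]{BG}. Consider $k$ linear equations in $N>nk$ unknowns over a
number field of degree $n$, each with a coefficient vector of absolute multiplicative Weil
height at most $\mathcal{H}$. Then there is a non-zero solution in $\bbZ^{N}$ whose
entries are at most $\bigl( \sqrt{N}\,\mathcal{H} \bigr)^{nk/(N-nk)}$ in absolute value.

\begin{lemma}
\label{lem:large}
Let $F$ be irreducible with $n \geq 300$, and put $\Lambda=2^{n}H$. Then
\eqref{eq:thue} has at most $V$ positive solutions with $|P| \geq \Lambda^{1000}$.
\end{lemma}

\begin{proof}
(i) We first attach a positive root of $f$ to each such solution, in the manner
of Lewis and Mahler \cite{LM}.

The roots of $f$ have absolute value at most $H$, and its Mahler measure is at most
$H$. For each root $\beta$ we have $\left| f'(\beta) \right| \leq nH\max(1,|\beta|)^{n-1}$.
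As the resultant of $f$ and $f'$ is a non-zero integer, every root $\alpha$ satisfies
$\left| f'(\alpha) \right| \geq \left( nH^{2} \right)^{-n}$.

If $x_{P}>y_{P}$, then \eqref{eq:thue} gives $x_{P}^{n} \leq 1+(H-1)x_{P}^{n-1}y_{P}$.
From this and the symmetric inequality, $1/H \leq \rho_{P} \leq H$. Let $\alpha$ be
a root nearest to $\rho_{P}$. Then
$y_{P}^{-n}=\left| f \left( \rho_{P} \right) \right| \geq 2^{-n} \left| f'(\alpha) \right| \left| \rho_{P}-\alpha \right|$,
so
\begin{equation}
\label{eq:approx}
\left| \rho_{P}-\alpha \right| \leq \left( 2nH^{3} \right)^{n}|P|^{-n}
\leq \Lambda^{3n}|P|^{-n} \leq |P|^{-0.99n}.
\end{equation}
If $\alpha$ were not real, we would have
$\left| f'(\alpha) \right| \leq H(2H)^{n-2} \left| \alpha-\overline{\alpha} \right|
\leq (2H)^{n} \left| \rho_{P}-\alpha \right|$. This would give
$\left| \rho_{P}-\alpha \right| \geq \Lambda^{-3n}$, contrary to \eqref{eq:approx}.
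So $\alpha$ is real, and it is positive because $\rho_{P} \geq 1/H$.

(ii) By Descartes' rule, it remains to show that distinct solutions $P$ and $Q$ with
$\Lambda^{1000} \leq |P| \leq |Q|$ cannot have the same $\alpha$.

Suppose they do. Then $1/(|P||Q|) \leq \left| \rho_{P}-\rho_{Q} \right| \leq 2|P|^{-0.99n}$, so
$k=\lfloor \log|Q|/\log|P| \rfloor$ is at least $200$. Put $d=\lfloor 3nk/4 \rfloor$.

We seek $A,B \in \bbZ[X]$, not both zero and of degree at most $d$, such that
$A+\alpha B$ vanishes to order at least $k$ at $\alpha$. These are $k$ equations over
$\bbQ(\alpha)$ in $2(d+1)>3nk/2$ unknowns, each of height at most $2^{d}H^{(d+1)/n}$.
So there is a solution whose coefficients are bounded by
\[
2(d+1)4^{d}H^{2(d+1)/n} \leq \Lambda^{2k}.
\]

If $A$ and $B$ were linearly dependent, then $f^{k}$ would divide both, which is
impossible as $d<nk$. Hence $AB'-A'B$ is a non-zero polynomial, and its coefficients
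are bounded by $\Lambda^{5k}$.

Let $j$ be the order of vanishing of $A+\rho_{Q}B$ at $\rho_{P}$. If $j \geq 1$, then
$\left( y_{P}X-x_{P} \right)^{j-1}$ divides $AB'-A'B$ in $\bbZ[X]$. Looking at the highest
and lowest non-zero coefficients, we get $|P|^{j-1} \leq \Lambda^{5k}$. So
$j \leq 1+k/200 \leq k/100$.

Put $A_{j}=A^{(j)}/j!$ and $B_{j}=B^{(j)}/j!$. The rational number
$\xi=A_{j} \left( \rho_{P} \right)+\rho_{Q}B_{j} \left( \rho_{P} \right)$ is non-zero, so
\[
|\xi| \geq |P|^{-d}|Q|^{-1} \geq |P|^{-0.76nk}.
\]
On the disc $|z-\alpha| \leq 1$, both $B_{j}$ and $A_{j}+\alpha B_{j}$ are bounded by
$2H(8H)^{d}\Lambda^{2k} \leq \Lambda^{nk}$. From Schwarz's lemma and \eqref{eq:approx},
\[
|\xi| \leq \Lambda^{nk} \left( \left| \rho_{P}-\alpha \right|^{k-j}+\left| \rho_{Q}-\alpha \right| \right)
\leq 2|P|^{-0.97nk}.
\]
The two bounds for $|\xi|$ are incompatible.
\end{proof}

\section{Proposition~\ref{prop:pade} and its proof}
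\label{sect:prop}

The following proposition shows, without the $abc$ inequality, that if two solutions
are close, then one of them is large enough for Lemma~\ref{lem:large}.

\begin{proposition}
\label{prop:pade}
Let $B$ be a positive integer, and suppose that $n$ exceeds a certain effectively computable
number depending only on $s$ and $B$. If $P \neq (1,1)$ and $Q$ are distinct positive
solutions of \eqref{eq:thue} with
\[
\kappa(P,Q) \geq T(P)^{1/(2s)},
\]
then $|Q|>T(P)^{B}$.
\end{proposition}

\subsection{Proof overview}

The rational number $w=\rho_{Q}/\rho_{P}$ is close to $1$, and the equation $|F(Q)|=1$
gives a very small linear form in the powers $w^{n_{i}}$. Multiplying it by other powers
of $w$, we obtain almost a full system of independent small linear forms in a
bounded number of powers of $w$. This device is borrowed from Siegel's work on
transcendence \cite{Sie1}. We complete the system with Mahler's Pad\'{e}
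approximations to binomial functions \cite{Mah}. If $Q$ is not large, the determinant
of the system is a non-zero integer of absolute value less than $1$.

\subsection{Prerequisites}

Write $T=T(P)$ and $\sigma=1/(2s)$, and assume that $|Q| \leq T^{B}$. In this section,
implied constants depend only on $s$ and $B$, and $n$ is large in terms of $s$ and $B$.
Since $P \neq (1,1)$, we have $T \geq 2^{n}$. In particular, any quantity of size
$n^{O(1)}$ is at most $T$.

Put $u=x_{Q}y_{P}$, $v=x_{P}y_{Q}$ and $w=u/v$. By \eqref{eq:close},
\begin{equation}
\label{eq:w}
u,v \leq T^{B+1} \qquad \text{and} \qquad 0<|w-1| \leq 3T^{-\sigma}.
\end{equation}
Hence $\max(1,w)^{m} \leq 2$ whenever $m=O(n)$. Also by \eqref{eq:close},
\[
\frac{y_{Q}}{y_{P}} \geq \frac{T^{\sigma}}{3x_{P}y_{P}} \geq \frac{T^{\sigma-2/n}}{3} \geq T^{\sigma/2}.
\]

Let $\varphi(W)=F \left( x_{P}W,y_{P} \right)$. This integral polynomial has exponents
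$n_{0},\ldots,n_{s}$, and the absolute values of its coefficients sum to $T$. Since
$\varphi(w)=\left( y_{P}/y_{Q} \right)^{n}F(Q)$,
\begin{equation}
\label{eq:phi}
0<|\varphi(w)| \leq T^{-\sigma n/2}.
\end{equation}

\subsection{Grouping the exponents}

Put $b=B+2$ and $\lambda=8sb$, and choose a positive integer $e_{0}$ with
$(1+1/\lambda)^{e_{0}}>\left( e_{0}+1 \right)^{s}$. Let $\Sigma_{e}$ be the set of sums
of $e$ of the $n_{i}$, with repetition allowed. As $n_{0}=0$, we have
$\{0\}=\Sigma_{0} \subseteq \Sigma_{1} \subseteq \cdots$ and
$\left| \Sigma_{e} \right| \leq (e+1)^{s}$.

Fewer than $\left( e_{0}+1 \right)^{2s}$ positive integers are differences of elements
of $\Sigma_{e_{0}}$. So one of the intervals $\left( \lambda^{j},\lambda^{j+1} \right]$ with
$0 \leq j<\left( e_{0}+1 \right)^{2s}$ contains no such difference. Call this interval
$(D,d]$, so that $d=\lambda D=O(1)$.

Say that $m,m' \in \Sigma_{e_{0}}$ are equivalent if $\left| m-m' \right| \leq D$. This
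is an equivalence relation because $2D \leq d$. The classes do not interlace, and
different classes are more than $d$ apart.

Let $N_{e}$ be the number of classes meeting $\Sigma_{e}$. We have $N_{0}=1$ and
$N_{e_{0}} \leq \left( e_{0}+1 \right)^{s}$, so there is an $e$ with $1 \leq e \leq e_{0}$ and
$N_{e} \leq (1+1/\lambda)N_{e-1}$. Put $N=N_{e}$ and $N'=N_{e-1}$. Then
\begin{equation}
\label{eq:N}
N=O(1) \qquad \text{and} \qquad 0 \leq N-N' \leq N/\lambda.
\end{equation}

Let $0=m_{1}<\cdots<m_{N}$ be the least elements of $\Sigma_{e}$ in these $N$ classes.
A polynomial $R$ whose exponents lie in the disjoint intervals $\left[ m_{k},m_{k}+d \right]$
can be written uniquely as
\[
R(W)=\sum_{k=1}^{N} R_{k}(W)W^{m_{k}}, \qquad \deg R_{k} \leq d.
\]
We attach to it the vector $[R]=\left( R_{1}(w),\ldots,R_{N}(w) \right)$.

\subsection{Linear forms from the equation}
\label{subsect:first}

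From each of the $N'$ classes meeting $\Sigma_{e-1}$, choose one $m \in \Sigma_{e-1}$,
and consider $R=W^{m}\varphi$. Its exponents lie in $\Sigma_{e}$, so $\deg R_{k} \leq D$
for each $k$. By \eqref{eq:w} and \eqref{eq:phi}, the vector $v^{D}[R]$ has integer entries
bounded by $T^{bD}$, and
\begin{equation}
\label{eq:first}
v^{D}|R(w)| \leq 2T^{(B+1)D-\sigma n/2} \leq T^{bD-\sigma Nd}.
\end{equation}

We show that these $N'$ vectors are linearly independent. Split $\varphi$ into pieces
according to the classes of the $n_{i}$. Two exponents $m+n_{i}$ and $m+n_{j}$ are
equivalent exactly when $n_{i}$ and $n_{j}$ are. So the non-zero polynomials
$R_{k}W^{m_{k}}$ are the pieces of $\varphi$, multiplied by $W^{m}$.

By \eqref{eq:phi}, some piece does not vanish at $w$. Let $\nu$ be an exponent occurring
in the last such piece. The last non-zero entry of $\left[ W^{m}\varphi \right]$ is
then in the position given by the class of $m+\nu$. These positions differ for
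inequivalent $m$, which proves the independence.

\subsection{Linear forms from Pad\'{e} approximation}
\label{subsect:second}

For $1 \leq l \leq N$, put
\[
E_{l}=\left\{ m_{l}+d \right\} \cup \bigcup_{k=1}^{N} \left\{ m_{k},\ldots,m_{k}+d-1 \right\},
\]
a set of $Nd+1$ integers of size $O(n)$. Let $\Delta_{l}$ be the product of $m'-m$
over all pairs $m<m'$ in $E_{l}$, and define
\[
G_{l}(W)=\Delta_{l}\sum_{m \in E_{l}} \frac{W^{m}}{\prod_{m' \in E_{l} \setminus \{m\}} \left( m-m' \right)}.
\]
The coefficients here are non-zero integers of size $n^{O(1)}$. The $j$-th derivative of $G_{l}$
at $1$ is $\Delta_{l}$ times a divided difference of order $Nd$ of the polynomial
$m(m-1)\cdots(m-j+1)$, so it vanishes for $j<Nd$. Taylor's theorem and \eqref{eq:w} give
$\left| G_{l}(w) \right| \leq n^{O(1)}T^{-\sigma Nd}$. Thus
$v^{d} \left[ G_{l} \right]$ has integer entries bounded by $T^{bd}$, and
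\begin{equation}
\label{eq:second}
v^{d} \left| G_{l}(w) \right| \leq T^{bd-\sigma Nd}.
\end{equation}

Write $G_{l}=\sum_{k} G_{lk}W^{m_{k}}$ as above. The $G_{ll}$ have degree exactly $d$,
and the other $G_{lk}$ have smaller degree. So $\det \left( G_{lk} \right)$ has degree
exactly $Nd$. Adding $W^{m_{k}}$ times the $k$-th column to the first, for each $k \geq 2$,
shows that it is divisible by $(W-1)^{Nd}$. It therefore has no other zero. As $w \neq 1$,
the vectors $\left[ G_{1} \right],\ldots,\left[ G_{N} \right]$ form a basis of $\bbQ^{N}$.

\subsection{The determinant}

Complete the $N'$ integer vectors of Subsection~\ref{subsect:first} to a basis, using
$N-N'$ of the integer vectors of Subsection~\ref{subsect:second}. The matrix with these
rows has a non-zero integer determinant.

For each $k \geq 2$, add $w^{m_{k}}$ times the $k$-th column to the first. The entries of
the first column become the numbers bounded in \eqref{eq:first} and \eqref{eq:second}. Hence
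\[
1 \leq N!\,T^{bDN'+bd \left( N-N' \right)-\sigma Nd}.
\]
By $d=\lambda D$ and \eqref{eq:N}, each of $bDN'$ and $bd \left( N-N' \right)$ is at most
$bNd/\lambda=Nd/(8s)$. So $1 \leq N!\,T^{-Nd/(4s)}$. Since $N=O(1)$ and $T \geq 2^{n}$,
this is false for large $n$, and Proposition~\ref{prop:pade} is proved. \qed

\section{Proofs of the theorems and the corollary}
\label{sect:proofs}

\subsection{Proof of Theorem~\ref{thm:rule}}

We first show that any set of $V+1$ positive solutions of \eqref{eq:ineq} has a member $P$ with
\begin{equation}
\label{eq:smallT}
T(P) \leq Ch^{8s+4},
\end{equation}
where $C$ depends only on $s$. Take $P$ from Lemma~\ref{lem:gap}, and apply
Lemma~\ref{lem:apart}(b) with $\delta=1/(2s+1)$. Since $g \geq V+3$ and $V \leq s$,
\[
\frac{V(1+\delta)}{g-2} \leq \frac{s(1+\delta)}{s+1}=1-\delta.
\]
So $T(P) \leq \left( 4C_{2} \right)^{V}h^{4}T(P)^{1-\delta}$, which gives \eqref{eq:smallT}.

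(a) This follows from \eqref{eq:smallT} and $T(P) \geq H$.

(b) By part~(a), it suffices to treat forms with $H \leq C$ and $n$ large in terms of $s$.
If $V=0$, there are no positive solutions, so let $V \geq 1$. Once $2^{n}>C$,
\eqref{eq:smallT} and \eqref{eq:T} show that there are at most $V$ positive solutions
other than $(1,1)$. Suppose there are exactly $V$. We must show that $(1,1)$ is not a solution.

Let $Q=(x,y)$ be a positive solution with $x>y$. Then $|L(Q)| \leq Hx^{n_{t}}y^{n-n_{t}}$
and $T(Q) \leq Hx^{sg}$. If $L(Q)U(Q) \neq 0$, Lemma~\ref{lem:abc} with $\varepsilon=1/(2s)$
gives $x^{g/2-2} \leq K_{\varepsilon}H^{2}$. This is impossible for large $n$, since
$g \geq n/s$. If $L(Q)=0$, then $x$ divides $F(Q)$, which is also impossible. So $U(Q)=0$.
Then $y$ divides $F(Q)$, and $y=1$.

By symmetry, a positive solution with $x<y$ has the form $\left( 1,y' \right)$, with
$L \left( 1,y' \right)=0$ and so $U \left( 1,y' \right)=\pm 1$. The two kinds cannot both occur.
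Indeed, $U(x,1)=0$ implies that $X-xY$ divides $U$ in $\bbZ[X,Y]$, so that $xy'-1 \geq 3$ divides
$U \left( 1,y' \right)$.

We may therefore assume that $U(X,1)$ has $V$ distinct roots greater than $1$. By Descartes'
rule, all $V$ sign changes of $F$ occur within $U$, and $U(X,1)$ has no root in $(0,1]$.
So $a_{0},\ldots,a_{t+1}$ and $U(1,1)$ are non-zero and have the same sign.
Hence $|F(1,1)| \geq 2$. \qed

\subsection{Proof of Corollary~\ref{cor:count}}

Here $g \geq n/s>s+2$, so Theorem~\ref{thm:rule}(b) applies to both $F(X,Y)$ and $F(-X,Y)$.
Thus, with finitely many exceptions, there are at most $2V+2V^{-}$ solutions with
$xy \neq 0$. The only possible others are $(\pm 1,0)$ and $(0,\pm 1)$, so
\begin{equation}
\label{eq:total}
N_{F} \leq 2V+2V^{-}+4.
\end{equation}
We always have $V+V^{-} \leq 2s$. If $n$ is odd, then some $n_{i+1}-n_{i}$ is odd. That
gap contributes exactly one to $V+V^{-}$, so $V+V^{-} \leq 2s-1$. \qed

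\subsection{Proof of Theorem~\ref{thm:tri}}

If $g \geq 5$, then Theorem~\ref{thm:rule}(b) gives \eqref{eq:total}, and so the required
bounds. Otherwise $n \leq 8$, so we may assume that $H$ is large. The implied constants
below are absolute.

(i) Suppose that $g=4$.

If $V \leq 1$, then Theorem~\ref{thm:rule} applies. So let $V=2$, and consider any three
positive solutions. By Lemma~\ref{lem:gap}, they can be labelled $P$, $Q$ and $R$ so that
$T(P) \leq 16\kappa(P,Q)\kappa(P,R)$. Lemma~\ref{lem:apart}(b) with $\delta=0.01$ then gives
\[
|P| \ll T(P)^{0.01}, \qquad T(P)^{0.495} \ll \kappa(P,Q),\ \kappa(P,R) \ll T(P)^{0.505}.
\]
From \eqref{eq:T}, it follows that $H \leq T(P) \ll H^{1.1}$. Hence
\begin{equation}
\label{eq:centre}
|P| \ll H^{0.02}, \qquad H^{0.4} \ll \kappa(P,Q),\ \kappa(P,R) \ll H^{0.6}.
\end{equation}
In particular, the quotient of any two of $\rho_{P}$, $\rho_{Q}$ and $\rho_{R}$ is
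$1+O \left( H^{-0.4} \right)$.

Suppose there were four positive solutions. Any two of them lie in a triple, and so have
$\kappa \gg H^{0.4}$. But the triple omitting $P$ also has a member $P'$ with
$\left| P' \right| \ll H^{0.02}$, and then
$\kappa \left( P,P' \right) \leq 2|P| \left| P' \right| \ll H^{0.04}$. So there are at most three.

Suppose there are three, and that $\left| a_{0} \right|=1$. The polynomial $p=f-a_{0}$ has
one sign change. At $\rho=\rho_{P}$ and at $\rho=\rho_{Q}$, we have $|p(\rho)| \leq 2$ and, by \eqref{eq:centre},
\[
p^{*}(\rho) \geq (H-1)\min(1,\rho)^{8} \gg H^{0.84}.
\]
Lemma~\ref{lem:descartes} gives $\kappa(P,Q) \gg H^{0.84}$, contrary to \eqref{eq:centre}.
So $\left| a_{0} \right|>1$, and by symmetry $\left| a_{2} \right|>1$.

Thus there are at most $V+1$ positive solutions, and if there are $V+1$, then no solution
has $xy=0$. The same is true for $F(-X,Y)$. In every case, \eqref{eq:total} holds.

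(ii) Suppose that $g=3$.

Then $n=6$ and $F=a_{2} \left( X^{3}-\beta_{1}Y^{3} \right) \left( X^{3}-\beta_{2}Y^{3} \right)$
for some complex numbers $\beta_{1}$ and $\beta_{2}$. Let $(x,y)$ be a solution with $x \neq 0$ and
$y>0$, and put $\rho=x/y$ and $T=T(|x|,y)$. Since
\[
\left| a_{2} \right| \left( |x|^{3}+\left| \beta_{1} \right|y^{3} \right)
\left( |x|^{3}+\left| \beta_{2} \right|y^{3} \right) \geq T,
\]
there is an $i$ with
$\left| \rho^{3}-\beta_{i} \right| \leq T^{-1/2} \left( |\rho|^{3}+\left| \beta_{i} \right| \right)$.
Hence $\rho^{3}/\beta_{i}=1+O \left( T^{-1/2} \right)$. To prove $N_{F} \leq 12$, it is enough
to show that at most two such solutions have the same $i$.

Suppose that $\left( x_{j},y_{j} \right)$, for $j=1,2,3$, have the same $i$, with
$T_{1} \leq T_{2} \leq T_{3}$ in the obvious notation. Then
$\rho_{k}/\rho_{j}=1+O \bigl( T_{j}^{-1/2} \bigr)$ for $j<k$. After replacing $X$ by $-X$
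and interchanging $X$ and $Y$ as necessary, all three solutions are positive and $x_{1} \geq y_{1}$.

As $\left| \rho_{k}/\rho_{j}-1 \right| \geq 1/\left( x_{j}y_{k} \right)$, we have
$y_{k} \gg T_{j}^{1/2}/x_{j}$ for $j<k$. Also $T_{2} \gg T_{1} \left( y_{2}/y_{1} \right)^{6}$
and $x_{2} \ll x_{1}y_{2}/y_{1}$. Therefore
\[
y_{3} \gg \frac{T_{2}^{1/2}}{x_{2}}
\gg \frac{T_{1}^{1/2}y_{2}^{2}}{x_{1}y_{1}^{2}}
\gg \frac{T_{1}^{3/2}}{x_{1}^{3}y_{1}^{2}}.
\]
On the other hand, Lemma~\ref{lem:apart}(a) with $\delta=1/6$ gives
$x_{1}^{2}y_{1}^{4}y_{3} \ll T_{1}^{7/6}$. So $T_{1}^{1/3} \ll x_{1} \leq T_{1}^{1/6}$,
which is impossible for large $H$.

This proves the upper bounds. The forms in Subsection~\ref{subsect:eg-tri} attain them. \qed

\subsection{Proof of Theorem~\ref{thm:noabc}}

If $V=0$, there are no positive solutions, so let $V \geq 1$. Suppose there are $V+1$
positive solutions $Q \neq (1,1)$ with $|Q|<\left( 2^{n}H \right)^{1000}$. By Lemma~\ref{lem:gap},
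two of them satisfy
\[
\kappa(P,Q) \geq T(P)^{1/V}/4 \geq T(P)^{1/(2s)},
\]
where we use $T(P) \geq 2^{n}$ and $n \geq 4s$. Proposition~\ref{prop:pade} with $B=2000$,
together with \eqref{eq:T}, gives $|Q|>T(P)^{2000} \geq \left( 2^{n}H \right)^{1000}$.
This is a contradiction. So there are at most $V$ such solutions, and by
Lemma~\ref{lem:large} there are at most $V$ larger ones.

Apply this to $F(-X,Y)$ too, and allow for the eight non-zero pairs with $|x|,|y| \leq 1$.
We get $N_{F} \leq 4V+4V^{-}+8$, and we bound $V+V^{-}$ as in the proof of
Corollary~\ref{cor:count}. \qed

\section{Examples}
\label{sect:egs}

\subsection{Examples for Theorem~\ref{thm:rule} and Corollary~\ref{cor:count}}
\label{subsect:eg-general}

Let $n>s(s+2)$, and let $R$ be the remainder of $X^{n}$ on division by $\prod_{j=1}^{s}(X-j)$.
The polynomial $X^{n}-R$ has at most $s+1$ terms and has the positive roots $1,\ldots,s$.
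By Descartes' rule, it has exactly $s+1$ terms, their signs alternate, and these
roots are simple. Let $G(X,Y)$ be its homogenisation, and put
\[
F_{m}(X,Y)=G(X,mY)+Y^{n} \qquad (m \geq 2).
\]
This form has $s+1$ terms and $V=s$. It has the $s$ positive solutions $(jm,1)$, for $1 \leq j \leq s$.

When $n$ is even, we can divide by $\prod_{j=1}^{s} \left( X^{2}-j^{2} \right)$ instead.
Then $R$ is even, so $F_{m}$ still has $s+1$ terms. It now has the $4s+2$ solutions
\[
(\pm jm,\pm 1) \quad (1 \leq j \leq s) \qquad \text{and} \qquad (\pm 1,0).
\]

In both cases, $X-Z$ is a simple factor of $G(X,Z)$. So $G(X,Z)+Y^{n}$ is irreducible by
Eisenstein's criterion, and hence so is $G(X,Z)+1$. By Hilbert's irreducibility theorem,
$F_{m}$ is irreducible for infinitely many $m$.

\subsection{Examples for Theorem~\ref{thm:tri}}
\label{subsect:eg-tri}

For $n \geq 6$ and $m \geq 2$, let
\[
F(X,Y)=X^{n}-m^{2n-4}X^{n-2}Y^{2}+Y^{n}.
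\]
Then $F=1$ at
\[
(1,0), \quad (0,1), \quad \left( m^{n-2},1 \right), \quad \left( -m^{n-2},1 \right), \quad \left( 1,m^{2} \right),
\]
and also at $\left( 1,-m^{2} \right)$ when $n$ is even. With their negatives, these give
$10$ solutions of \eqref{eq:thue} for odd $n$ and $12$ for even $n$.

As a polynomial in $Z$ over $\bbQ[X]$, $X^{n}+1-X^{n-2}Z^{2n-4}$ is primitive, and it
satisfies Eisenstein's criterion at any irreducible factor of $X^{n}+1$. So Hilbert's
theorem again shows that $F$ is irreducible for infinitely many $m$.

\subsection{Examples without a large gap}
\label{subsect:eg-dense}

For $n \geq 3$ and $m \geq 1$, the form
\[
\prod_{j=1}^{n} \bigl( X-jm(Y-X) \bigr)+(Y-X)^{n}
\]
has at most $n$ sign changes. It takes the value $1$ at the $n+1$ positive points $(1,1)$ and
$(jm,jm+1)$, for $1 \leq j \leq n$. So the hypothesis on $g$ cannot be removed from
Theorem~\ref{thm:rule}.

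\begin{thebibliography}{99}

\bibitem{AB}
S. Akhtari and P. Bengoechea,
\emph{Representation of integers by sparse binary forms},
Trans. Amer. Math. Soc. \textbf{374} (2021); arXiv:1906.03705.

\bibitem{Alp}
L. Alp\"{o}ge, an anonymous collaborator and Claude,
Lean proof of the statement \texttt{AbcInequalityRationals.Statement} (2026),
as reported in \cite[Section~1.3]{Chu2}.

\bibitem{Beng}
P. Bengoechea,
\emph{Thue inequalities with few coefficients},
Int. Math. Res. Not. IMRN (2022); arXiv:2008.11031.

\bibitem{Ben}
M. A. Bennett,
\emph{Rational approximation to algebraic numbers of small height: the Diophantine equation $|ax^{n}-by^{n}|=1$},
J. Reine Angew. Math. \textbf{535} (2001), 1--49.

\bibitem{BG}
E. Bombieri and W. Gubler,
\emph{Heights in Diophantine Geometry},
Cambridge University Press, 2006.

\bibitem{BS}
E. Bombieri and W. M. Schmidt,
\emph{On Thue's equation},
Invent. Math. \textbf{88} (1987), 69--81.

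\bibitem{Chu1}
G. V. Chudnovsky,
\emph{The number of solutions of Thue equations of large discriminant},
arXiv:2612.21151.

\bibitem{Chu2}
G. V. Chudnovsky,
\emph{Cubic Thue equations $F(x,y)=1$: at most five solutions for large discriminant and at most eight with one exception},
arXiv:2612.29186.

\bibitem{Dav}
H. Davenport,
\emph{A note on Thue's theorem},
Mathematika \textbf{15} (1968), 76--87.

\bibitem{GW}
H. G. Grundman and D. P. Wisniewski,
\emph{Tetranomial Thue equations},
J. Number Theory \textbf{133} (2013), 4140--4174.

\bibitem{Kna}
G. Knapp,
\emph{The number of solutions to the trinomial Thue equation},
Funct. Approx. Comment. Math. \textbf{69} (2023), 247--270.

\bibitem{LM}
D. J. Lewis and K. Mahler,
\emph{On the representation of integers by binary forms},
Acta Arith. \textbf{6} (1961), 333--363.

\bibitem{Mac}
I. G. Macdonald,
\emph{Symmetric Functions and Hall Polynomials}, 2nd ed.,
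Oxford University Press, 1995.

\bibitem{Mah}
K. Mahler,
\emph{Ein Beweis des Thue-Siegelschen Satzes \"{u}ber die Approximation algebraischer Zahlen f\"{u}r binomische Gleichungen},
Math. Ann. \textbf{105} (1931), 267--276.

\bibitem{MS1}
J. Mueller and W. M. Schmidt,
\emph{Trinomial Thue equations and inequalities},
J. Reine Angew. Math. \textbf{379} (1987), 76--99.

\bibitem{MS2}
J. Mueller and W. M. Schmidt,
\emph{Thue's equation and a conjecture of Siegel},
Acta Math. \textbf{160} (1988), 207--247.

\bibitem{OAI}
OpenAI,
Lean proof of the statement \texttt{abc.variants.lt\_constant\_mul}, in the namespace
\texttt{OAI.NumberTheory.ABC} (2026), as reported in \cite[Section~1.3]{Chu2}.

\bibitem{SS}
N. Saradha and D. Sharma,
\emph{Contributions to a conjecture of Mueller and Schmidt on Thue inequalities},
Proc. Indian Acad. Sci. Math. Sci. \textbf{127} (2017), 565--584.

\bibitem{Sch}
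W. M. Schmidt,
\emph{Thue equations with few coefficients},
Trans. Amer. Math. Soc. \textbf{303} (1987), 241--255.

\bibitem{Sie1}
C. L. Siegel,
\emph{\"{U}ber einige Anwendungen diophantischer Approximationen},
Abh. Preuss. Akad. Wiss. Phys.-Math. Kl. (1929), Nr.~1.

\bibitem{Sie2}
C. L. Siegel,
\emph{Die Gleichung $ax^{n}-by^{n}=c$},
Math. Ann. \textbf{114} (1937), 57--68.

\bibitem{Tho}
E. Thomas,
\emph{Counting solutions to trinomial Thue equations: a different approach},
Trans. Amer. Math. Soc. \textbf{352} (2000), 3595--3622.

\bibitem{Thue}
A. Thue,
\emph{\"{U}ber Ann\"{a}herungswerte algebraischer Zahlen},
J. Reine Angew. Math. \textbf{135} (1909), 284--305.

\end{thebibliography}

\end{document}
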